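\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the Thom isotopy theorem for non-proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to\C^m$ be a polynomial map on an affine variety with an affine Whitney stratification. \DJ inh and Jelonek proved that $f$ is a locally trivial fibration away from the set $K(f)$ of its stratified generalized critical values. We give a short proof in which no vector field is constructed. The classical isotopy lemma is applied once, to the proper map $(x,t)\mapsto(f(x),\|x\|^2+t)$ on $X\times[0,\infty)$. The proof is also valid for real semialgebraic maps.
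\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

By a theorem of Ehresmann \cite{Eh}, a proper submersion of smooth manifolds is a locally trivial fibration. The first isotopy lemma of Thom and Mather \cite{Th,Ma} extends this to proper maps on Whitney stratified sets which are submersive on each stratum. Polynomial maps are seldom proper, and their fibres may change at infinity. So the {\bf bifurcation set} $B(f)$, which consists of the values near which $f$ is not topologically trivial, may contain regular values.

On a smooth source there are two classical ways to exclude such changes. One is to bound the differential from below, which leads to the set $K_\infty(f)$ of {\bf asymptotic critical values} \cite{Ra,KOS,JK}. The other is to require that the fibres be transverse to all large spheres \cite{NZ,DRT}. Dias, Ruas and Tib\u ar \cite{DRT} showed that, for semialgebraic maps on $\R^n$, the first condition implies the second. A direct proof is given in \cite{CDTT}, and a proof by curve selection for functions on smooth varieties in \cite[Theorem 3.1]{NPP}.

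For a singular affine variety, \DJ inh and Jelonek \cite[Theorem 3.1]{DJ} proved that $B(f)\subset K(f)$, where $K(f)$ collects the critical and asymptotic critical values of $f$ on the strata of a Whitney stratification. They first pass from Whitney's condition (b) to Verdier's condition (w) by a theorem of Teissier \cite{Te}. Then, by induction on the strata, they construct rugose vector fields \cite{Ve} of linear growth, and they integrate these with the help of Gronwall's lemma. Dias and Barrera Ramos \cite{DB} obtained a bound in terms of spheres for (w)-regular semialgebraic stratifications. They construct rugose fields tangent to large spheres, again by induction, and glue them to rugose fields on a ball. There is also a real version due to A.~Valette, with semialgebraic trivializations, which we know only from the account in \cite{DB}.

The aim of this paper is to prove the theorem of \DJ inh and Jelonek in two short steps:
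\begin{itemize}
\item If the fibres are transverse to large spheres, then a trivialization of the proper map $(f(x),\|x\|^2+t)$ restricts, on the graph of a suitable function $t=t(x)$, to a trivialization of $f$ (Lemma \ref{Graph}).
\item This transversality holds outside $K(f)$, since otherwise some bounded semialgebraic curve would have infinite length (Lemma \ref{Spheres}).
\end{itemize}
The second step is the known implication recalled above, proved on one stratum. The picture behind the first, a fibre seen as a compact core with a cylinder attached, is classical too. Our contribution is the auxiliary map together with the graph, which trivialize the core and the cylinder at once. This removes condition (w), the induction, the vector fields and the gluing. The only substantial result we quote for the proof is the isotopy lemma for \emph{proper} maps. It takes the place of Verdier's extension and integration theorems, which are used in \cite{DJ,DB} and from which the proper lemma is deduced in \cite{Ve}.

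Section \ref{Prelim} states the classical facts that we use. The isotopy theorem (Theorem \ref{Main}) is proved in Section \ref{Isotopy}. Section \ref{Size} is an independent complement, where we reprove that $K(f)$ is algebraic and nowhere dense. We do not discuss the algorithms of \cite{DJ}.

Throughout, smooth means $C^\infty$, the closure of a set $A$ is $\overline A$, and $\rho(x):=\|x\|^2$. We write $\langle v,w\rangle$ for the Euclidean product on $\R^n$, and $v\cdot w=\sum v_iw_i$ for $v,w\in\C^n$.

\section{Whitney stratifications and semialgebraic curves}\label{Prelim}

\subsection{Whitney stratifications}\label{Whitney}

Let $X$ be a closed subset of an open set in $\R^n$. A {\bf stratification} of $X$ is a finite partition $\cS=\{X_\alpha\}$ of $X$ into smooth submanifolds, such that the closure in $X$ of each stratum is a union of strata. It is a {\bf Whitney stratification} if every pair of strata satisfies the following condition, which is automatic for $\alpha=\beta$:
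\begin{itemize}
\item[(b)] if $x^k\in X_\alpha$ and $y^k\in X_\beta$ tend to the same point of $X_\beta$, if $T_{x^k}X_\alpha\to T$, and if $c_k(x^k-y^k)\to u$ for some $c_k\in\R$, then $u\in T$.
\end{itemize}
This condition is local, and on a product it can be checked factor by factor. Hence products of Whitney stratifications, and their restrictions to open sets, are Whitney stratifications (see also \cite[Chapter I]{GWPL}).

A stratification of an affine variety $X\subset\C^n$ is {\bf affine} if its strata are non-singular, Zariski locally closed subvarieties. Such strata are semialgebraic in $\R^{2n}$.

We use the proper isotopy lemma in the form given in \cite[Part I, 1.5]{GM}. For proofs, see \cite[Proposition 11.1]{Ma} and \cite[Chapter II]{GWPL}.

\begin{theorem}[Thom--Mather]\label{Thom}
Let $Y$ be a Whitney stratified closed subset of an open set $\Omega\subset\R^N$. Let $F:\Omega\to P$ be a smooth map, where $P$ is diffeomorphic to a Euclidean space. Assume that $F|_Y$ is proper and that $F$ is a submersion on each stratum. Let $Z$ be any fibre of $F|_Y$. Then there is a map $p:Y\to Z$, sending each stratum into itself, such that $(F,p):Y\to P\times Z$ is a homeomorphism.
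\end{theorem}

\subsection{Semialgebraic curves}

We need two standard facts.
\begin{itemize}
\item[(S1)] A semialgebraic function on a half-line $(s_0,\infty)$ is $C^1$ and monotone for large $s$ (the monotonicity theorem, \cite[4.1]{DM}).
\item[(S2)] If $M\subset\R^n$ is semialgebraic and unbounded, there is a semialgebraic map $\gamma:(s_0,\infty)\to M$ with $\|\gamma(s)\|=s$.
\end{itemize}
For (S2), note that the unbounded semialgebraic set $\{\|x\|:x\in M\}$ contains a half-line, and apply semialgebraic choice \cite[4.5]{DM}.

\section{The isotopy lemma for non-proper maps}\label{Isotopy}

For a linear map $A$ between Euclidean or Hermitian spaces, with adjoint $A^*$, the {\bf Rabier function} is $\nu(A):=\min_{\|\lambda\|=1}\|A^*\lambda\|$. It vanishes exactly when $A$ is not surjective.

\begin{definition}
Let $X\subset\C^n$ be an affine variety with an affine stratification $\{X_\alpha\}$, and let $f:X\to\C^m$ be a polynomial map. For $x\in X_\alpha$ put $\nu(x):=\nu\big(d_x(f|_{X_\alpha})\big)$. Let $K_0(f|_{X_\alpha})$ be the closure of the set of critical values of $f|_{X_\alpha}$. Let $K_\infty(f|_{X_\alpha})$ be the set of those $y$ for which some sequence $x^k\in X_\alpha$ satisfies
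$$\|x^k\|\to\infty,\qquad f(x^k)\to y,\qquad \|x^k\|\,\nu(x^k)\to0.$$
The set of {\bf stratified generalized critical values} of $f$ is
$$K(f):=\bigcup_\alpha\big(K_0(f|_{X_\alpha})\cup K_\infty(f|_{X_\alpha})\big).$$
\end{definition}

\begin{definition}
The map $f$ is {\bf trivial} over a set $B$ if there are a space $L$ and a homeomorphism $f^{-1}(B)\to B\times L$ whose first component is $f$. This trivialization {\bf respects the strata} if it maps each $X_\alpha\cap f^{-1}(B)$ onto a set of the form $B\times L_\alpha$.
\end{definition}

\begin{theorem}[\DJ inh--Jelonek]\label{Main}
Let $f:X\to\C^m$ be a polynomial map on an affine variety $X\subset\C^n$, and fix any affine Whitney stratification of $X$. Then every $y\in\C^m\setminus K(f)$ has a neighbourhood over which $f$ is trivial, by a trivialization that respects the strata. In particular, $B(f)\subset K(f)$.
\end{theorem}

The Hermitian adjoint of a complex linear map is also the Euclidean adjoint of the underlying real map. So identifying $\C$ with $\R^2$ changes neither $\nu$ nor $K(f)$. We therefore work over $\R$, with the same definitions. In the next two lemmas, $X\subset\R^n$ is a closed set with a Whitney stratification $\{X_\alpha\}$, and $f:X\to\R^m$ is the restriction of a smooth map on $\R^n$. We begin with a sufficient condition for triviality.

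\begin{lemma}\label{Graph}
Let $B\subset\R^m$ be an open ball and let $R>0$. Assume that for every $\alpha$ and every $x\in X_\alpha\cap f^{-1}(B)$:
\begin{itemize}
\item[(i)] $f|_{X_\alpha}$ is a submersion at $x$;
\item[(ii)] if $\rho(x)>R$, then $(f,\rho)|_{X_\alpha}$ is a submersion at $x$.
\end{itemize}
Then $f$ has a trivialization over $B$ that respects the strata.
\end{lemma}

\begin{proof}
Put $r(x,t):=\rho(x)+t$ and
$$F:X\times[0,\infty)\to\R^m\times\R,\qquad F(x,t):=\big(f(x),r(x,t)\big).$$
Since $X$ is closed, $r$ is proper, and hence so is $F$. Let $P:=B\times(R,\infty)$ and $Y:=F^{-1}(P)$. Then $F:Y\to P$ is proper, and the sets $X_\alpha\times\{0\}$ and $X_\alpha\times(0,\infty)$ induce a Whitney stratification of $Y$. On the strata of the first kind $F$ is a submersion by (ii). On those of the second kind it is a submersion by (i), because $\partial F/\partial t=(0,1)$.

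Let $Z$ be a fibre of $F|_Y$ and let $Z_0:=Z\cap\{t=0\}$. Theorem \ref{Thom} gives a homeomorphism
$$h=(f,r,p):Y\to B\times(R,\infty)\times Z.$$
Since $p$ sends each stratum into itself, we have $t=0$ if and only if $p(x,t)\in Z_0$.

Now fix $a>R$, and let $\Gamma$ be the graph of the continuous function $t=\max\{a-\rho(x),0\}$ on $f^{-1}(B)$. Separating the cases $\rho(x)\leqslant a$ and $\rho(x)\geqslant a$, we get
$$\Gamma=\{(x,t)\in Y:\ r=a\}\ \cup\ \{(x,t)\in Y:\ r\geqslant a,\ t=0\}.$$
Thus $\Gamma$ is defined in $Y$ by conditions on $r$ and $p$ alone, and so
$$h(\Gamma)=B\times L,\qquad\text{where }\ L:=\big(\{a\}\times Z\big)\cup\big([a,\infty)\times Z_0\big).$$
The composite homeomorphism $f^{-1}(B)\to\Gamma\to B\times L$ has first component $f$. It maps $X_\alpha\cap f^{-1}(B)$ onto $B\times L_\alpha$, where $L_\alpha:=\{(r,z)\in L:z\in X_\alpha\times[0,\infty)\}$.
\end{proof}

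\begin{lemma}\label{Spheres}
Assume that $f$ and the strata are semialgebraic. Then every $y\notin K(f)$ is the centre of an open ball $B$ which satisfies {\rm(i)} and {\rm(ii)} for some $R$.
\end{lemma}

\begin{proof}
There are finitely many strata. So, by the definition of $K(f)$, a small enough ball $B$ centred at $y$ satisfies (i) and, for some $c>0$,
\begin{equation}\label{Malgrange}
\|x\|\,\nu(x)\geqslant c\quad\text{for all }x\in f^{-1}(B)\text{ with }\|x\|\geqslant 1/c.
\end{equation}
Fix $\alpha$, and let $M$ be the semialgebraic set of points of $X_\alpha\cap f^{-1}(B)$ at which $(f,\rho)|_{X_\alpha}$ is not a submersion. It suffices to show that $M$ is bounded. Suppose it is not. By (S1) and (S2), there is a $C^1$ curve $\gamma:[s_0,\infty)\to M$, with $s_0\geqslant 1/c$ and $\|\gamma(s)\|=s$, such that each component of $f\circ\gamma$ is monotone. These components are bounded, so $f\circ\gamma$ has finite length.

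Let $x=\gamma(s)$ and $A=d_x(f|_{X_\alpha})$. The components of $A$ are linearly independent by (i), and they become dependent when $d_x(\rho|_{X_\alpha})$ is added to them. Hence there is $\lambda\in\R^m$ such that
$$\langle x,v\rangle=\langle\lambda,Av\rangle\quad\text{for all }v\in T_xX_\alpha.$$
This says that $A^*\lambda$ is the orthogonal projection of $x$ to $T_xX_\alpha$, so $\nu(x)\|\lambda\|\leqslant\|A^*\lambda\|\leqslant s$. Taking $v=\gamma'(s)$, we obtain
$$s=\langle\gamma(s),\gamma'(s)\rangle=\langle\lambda,(f\circ\gamma)'(s)\rangle\leqslant\frac{s}{\nu(x)}\,\|(f\circ\gamma)'(s)\|.$$
By (\ref{Malgrange}), it follows that $\|(f\circ\gamma)'(s)\|\geqslant\nu(x)\geqslant c/s$ for all $s\geqslant s_0$. So $f\circ\gamma$ has infinite length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Lemma \ref{Spheres}, and then Lemma \ref{Graph}, to the underlying real map $X\to\R^{2m}$.
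\end{proof}

The two lemmas prove in the same way the real semialgebraic version of Theorem \ref{Main}. Lemma \ref{Graph} alone gives the bound of \cite{DB}, with (b) in place of (w) and without semialgebraicity.

\begin{corollary}
Let $X\subset\R^n$ be a closed Whitney stratified set, and let $f:X\to\R^m$ be the restriction of a smooth map. Let $S(f)$ be the set of limits of sequences $f(x^k)$, where $\|x^k\|\to\infty$ and each $x^k$ is a critical point of $(f,\rho)$ on its stratum. Then $B(f)\subset S(f)\cup\bigcup_\alpha K_0(f|_{X_\alpha})$.
\end{corollary}

\begin{proof}
If $y$ lies outside the right-hand side, then (i) and (ii) hold for a small ball $B$ centred at $y$ and a large $R$.
\end{proof}

\begin{remark}
We defined $K_0$ as a closure, following \cite[Definition 3.1]{DJ}. For a Whitney stratification, omitting the closure does not change $K(f)$. Indeed, let $x^k$ be critical points of $f|_{X_\alpha}$ with $f(x^k)\to y$. If they are unbounded, then $y\in K_\infty(f|_{X_\alpha})$. Otherwise we may assume that $x^k\to x\in X_\beta$ and $T_{x^k}X_\alpha\to T$. Then $d_xf$ is not surjective on $T$, and $T\supset T_xX_\beta$ by Whitney's condition (a), which follows from (b). So $y=f(x)$ is a critical value of $f|_{X_\beta}$.
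\end{remark}

\section{The set of stratified generalized critical values}\label{Size}

Theorem \ref{Main} is useful because $K(f)$ is small. This is known from \cite[Theorem 3.3]{JK} and \cite[Theorem 5.1]{DJ}, and we include a proof for completeness. As in those papers, we describe $K_\infty$ as a linear section of the closure of an image. We use Lagrange multipliers in place of their quotients of minors.

\begin{theorem}
Let $S\subset\C^n$ be a non-singular, Zariski locally closed subvariety, and let $f:\C^n\to\C^m$ be a polynomial map. Then $K_0(f|_S)$ and $K_\infty(f|_S)$ are algebraic sets different from $\C^m$. In particular, the set $K(f)$ in Theorem \ref{Main} is algebraic and nowhere dense.
\end{theorem}

\begin{proof}
By Chevalley's theorem, the image of a variety under a regular map is constructible, so its closure is algebraic. Together with Sard's theorem, this settles the case of $K_0(f|_S)$.

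Consider the algebraic vector bundle over $S$ given by
$$\Lambda:=\{(x,\lambda,\xi)\in S\times\C^m\times\C^n:\ \lambda\cdot d_xf(v)=\xi\cdot v\ \text{ for all }v\in T_xS\}.$$
The norm of a linear form on $T_xS$ is the least norm of its extensions to $\C^n$. Hence $\nu(x)$ is the minimum of $\|\xi\|/\|\lambda\|$ over all $(x,\lambda,\xi)\in\Lambda$ with $\lambda\neq0$. On $\Lambda_{jq}:=\Lambda\cap\{\lambda_j=1,\ x_q\neq0\}$ define
$$\Phi_{jq}(x,\lambda,\xi):=\big(f(x),\,1/x_q,\,x\otimes\xi\big),$$
where $x\otimes\xi=(x_i\xi_l)_{i,l}$ has norm $\|x\|\|\xi\|$. Then
$$K_\infty(f|_S)=\bigcup_{j,q}\big\{y:\ (y,0,0)\in\overline{\Phi_{jq}(\Lambda_{jq})}\big\}.$$
The inclusion $\supset$ holds because $\nu(x)\leqslant\|\xi\|$ on $\Lambda_{jq}$. Conversely, take a sequence $x^k$ as in the definition of $K_\infty$. Choose minimizing pairs $(\lambda^k,\xi^k)$, scaled so that a coordinate $\lambda^k_j$ of largest modulus equals $1$. Then $\|\xi^k\|\leqslant\sqrt m\,\nu(x^k)$. Along a subsequence, $j$ is constant and $|x^k_q|\to\infty$ for some $q$, which gives the inclusion $\subset$. Thus $K_\infty(f|_S)$ is algebraic.

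Suppose that $K_\infty(f|_S)=\C^m$. Then $H:=\C^m\times\{(0,0)\}$ lies in $\overline{\Phi(W)}$ for some $\Phi=\Phi_{jq}$ and some irreducible component $W$ of $\Lambda_{jq}$. Note that $\Phi(W)$ does not meet $H$. Take a projective closure of the graph of $\Phi$, blow up the preimage of the projective closure of $H$, and normalize. We obtain a normal variety $V$, birational to $W$, and a prime divisor $E\subset V$ which $\Phi$ maps dominantly to $H$.

At a general point of $E$, both $V$ and $E$ are smooth, $\Phi$ is holomorphic, and its first component $g=f(x)$ restricts to a submersion $E\to\C^m$. Take local coordinates $(u,t)$ there, with $E=\{t=0\}$. Write $x=t^{-a}\tilde x$ and $\lambda=t^{-b}\tilde\lambda$, where the vectors $\tilde x$ and $\tilde\lambda$ are holomorphic and nowhere zero. We have $b\geqslant0$ because $\lambda_j=1$. Since $x\otimes\xi$ vanishes on $E$, we have $\xi=t^{a+1}\tilde\xi$ with $\tilde\xi$ holomorphic. The equation of $\Lambda$, with $v=\partial x/\partial u_i$, now gives
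$$\tilde\lambda\cdot\frac{\partial g}{\partial u_i}=t^{b+1}\,\tilde\xi\cdot\frac{\partial\tilde x}{\partial u_i}\qquad\text{for all }i.$$
At $t=0$, the non-zero vector $\tilde\lambda$ therefore annihilates the image of $d(g|_E)$. This is impossible, since $g|_E$ is a submersion.
\end{proof}

\end{document}
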